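\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{The sharp rate of exactness of the Rauzy induction on interval exchange transformations and on linear involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miernowski and Nogueira proved that the homogeneous Euclidean algorithm and the Rauzy induction on interval exchanges are exact with respect to Lebesgue measure, and conjectured the same for linear involutions. We prove the conjecture and find the rate of exactness of all these maps. In every Rauzy class, the images of two H\"older probability densities after $k$ steps are at distance $O((\log k)^2/k)$ in total variation, and this order is optimal.
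\end{abstract}

\section{Introduction}

We consider the homogeneous Rauzy induction $\cI$, a piecewise linear map of a finite union $\Lambda$ of $d$-dimensional cones, indexed by a Rauzy class $\cR$. The simplest example is the Euclidean algorithm on $\R^2_+$, which subtracts the smaller coordinate from the larger one. Almost every orbit of $\cI$ tends to the origin. Nevertheless, for interval exchanges, Veech \cite{veech} showed that $\cI$ is ergodic with respect to Lebesgue measure $\mu$, and Miernowski and Nogueira \cite{mn} showed that it is \emph{exact}: its tail $\sigma$-algebra is trivial. They conjectured that the same holds for the induction on the linear involutions of Danthony and Nogueira \cite{dn} which come from measured foliations of orientable surfaces.

Let $L$ be the transfer operator of $\cI$, so that $\cI_*(f\mu)=(Lf)\mu$. By a theorem of Lin \cite{lin}, exactness means that $\|L^kf\|_1\to0$ for every integrable $f$ of zero mean. The purpose of this paper is to determine the speed of this convergence. We write $|\la|$ for the sum of the coordinates of $\la$. A function on $\Lambda$ is called \emph{admissible} if it is H\"older continuous on each cone and vanishes when $|\la|$ is small or large. It need not vanish near the faces of the cones.

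\begin{thm}\label{upper}
Let $\cR$ be any Rauzy class of interval exchanges or of linear involutions. For every admissible $f$ with $\int f\,d\mu=0$ there is $C>0$ such that
$$\|L^kf\|_1\le C\,\frac{(\log k)^2}{k}\qquad\text{for all }k\ge2.$$
\end{thm}

The rate depends neither on the class nor on the H\"older exponent. It cannot be improved in any class.

\begin{thm}\label{lower}
Let $\cR$ be as above, let $u$ be any admissible probability density and put $f(\la)=u(\la)-2^{-d}u(\la/2)$. There is $c>0$ such that
$$\|L^kf\|_1\ge c\,\frac{(\log k)^2}{k}\qquad\text{for all }k\ge2.$$
\end{thm}

The proof of Theorem \ref{upper} uses neither the ergodicity nor the exactness of $\cI$. It implies both main theorems of \cite{mn}, and also the conjecture mentioned above.

\begin{cor}\label{exact}
On every Rauzy class of irreducible generalized permutations, the Rauzy induction of linear involutions is exact with respect to Lebesgue measure.
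\end{cor}

As far as we know, no rate was available for the homogeneous maps, even for the Euclidean algorithm. After \cite{mn}, Chaika and Nogueira \cite{cn} proved ergodicity for a class of homogeneous algorithms of Rauzy type, and Ahumada and Chevallier \cite{ac} proved exactness for generalized Euclidean algorithms in the plane. More is known once the lengths are normalized. Ergodicity is proved by Gadre \cite{gadre} for linear involutions and by Fougeron \cite{fougeron} for a large class of simplicial systems. Rates of mixing are known for the Zorich acceleration \cite{bufetov,ab} and for the Teichm\"uller flow \cite{agy,ar}. Rates of memory loss for intermittent interval maps with infinite invariant measure are obtained in \cite{memory}. None of these rates concerns the size $|\cI^k\la|$ after a given number of elementary steps. It is this quantity which limits the rate here, because its logarithm is concentrated in a window of length $O(k/(\log k)^2)$.

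We follow the scheme of \cite{mn}, where exactness is deduced from ergodicity and from an intersection property, which compares $\cI^k$ with $\cI^{k+1}$ by means of a long repetition of a loop of the Rauzy graph. We make both parts quantitative. Lengthening the longest repetition in an orbit shows that a fixed delay costs $O(\log k/k)$. A cohomological equation then reduces a function of zero mean to a sum of delays, whose truncated mean is of order $\log k$.

Section 2 contains two general lemmas and Section 3 the definitions and the results which we quote. In Section 4 we prove that every Rauzy graph is aperiodic, which for interval exchanges is in \cite{mn}. In Section 5 we cut orbits into excursions, and in Section 6 we find the order of the tail of their length. Section 7 gives the quantitative intersection property. The two theorems are proved in Sections 8 and 9, and Section 10 collects some remarks. The letters $C$ and $c$ denote positive constants which may change from line to line.

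\section{Exactness criteria}

The operator $L$ is a contraction of $L^1(\mu)$, so $\|L^kf\|_1$ is nonincreasing in $k$. The first lemma is the easy half of Lin's theorem. It shows that Theorem \ref{upper} implies Corollary \ref{exact}.

\begin{lemma}
If $\|L^kf\|_1\to0$ for all admissible $f$ of zero mean, then $\cI$ is exact.
\end{lemma}

\begin{proof}
If $\Omega=\cI^{-k}\Omega_k$ for every $k$, then $|\int_\Omega f|=|\int_{\Omega_k}L^kf|\to0$. So $1_\Omega$ is orthogonal to all admissible functions of zero mean, and it is constant almost everywhere.
\end{proof}

\begin{lemma}\label{insert}
Let $G\subset\Lambda$ and let $\Psi:G\to\Psi(G)\subset\Lambda$ be an isomorphism preserving $\mu$, with $\cI^{k+D}\circ\Psi=\cI^k$ on $G$. Then for every integrable $f$,
$$\|L^{k+D}f-L^kf\|_1\le2\int_G|f\circ\Psi-f|\,d\mu+2\int_{\Lambda\setminus G}|f|\,d\mu .$$
\end{lemma}

\begin{proof}
Call the two integrals $I_1$ and $I_2$. Since $L^{k+D}(1_{\Psi(G)}f)=L^k(1_G\,f\circ\Psi)$, the left side is at most $I_1+I_2+\int_{\Lambda\setminus\Psi(G)}|f|$. The last term equals $\int|f|-\int_G|f\circ\Psi|\le I_1+I_2$.
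\end{proof}

\section{Linear involutions and Rauzy induction}

Our references are \cite{bl,ar}. We use a notation which includes interval exchanges.

\subsection{Linear involutions}

A \emph{generalized permutation} $\pi$ is a word in $n\ge2$ letters, each occurring twice, which is cut by a bar into a left side and a right side. The left side is the usual top row, and the right side is the bottom row written backwards. The two occurrences of a letter are \emph{twins}. A letter is \emph{crossing} if it occurs on both sides. Otherwise it is a left or right \emph{duplicate}. We assume that either there is no duplicate, which is the case of interval exchanges, or there are duplicates on both sides.

Let $V_\pi\subset\R^n$ be the space of weights on the letters for which the two sides have equal sums. Its dimension $d$ is $n$ in the first case and $n-1$ in the second. Let $\cC_\pi$ be the cone of positive vectors of $V_\pi$. We call $\pi$ \emph{irreducible} if there is $\zeta\in V_\pi$ whose sum is positive on every nonempty proper initial segment of the left side, and negative on every nonempty proper final segment of the right side. This agrees with the combinatorial definitions \cite[Theorem 3.2]{bl}. It implies that the two letters next to the bar are distinct, and so are the first and the last letter of the word.

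Given $\la\in\cC_\pi$, cut $(0,|\la|)$ into intervals labelled by the left side and $(-|\la|,0)$ into intervals labelled by the right side, in increasing order, an interval labelled $\alpha$ having length $\la_\alpha$. The \emph{linear involution} $T_\la$ translates each of these $2n$ intervals $I$ onto $-I'$, where $I'$ is the twin of $I$. If there is no duplicate, $T_\la$ consists of an interval exchange and a mirror copy of its inverse. The \emph{itinerary} of a point is the sequence of intervals visited by its orbit.

The endpoints of the intervals are linear forms in $\la$, and those other than $0$ and $\pm|\la|$ are positive at $\zeta$. Let $I$ precede $I'$ in the word. Both are translated by the same amount, namely minus the sum of the left endpoint of one and the right endpoint of the other. Use the right endpoint of $I$ for a duplicate and its left endpoint for a crossing letter. This shows that
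\be\label{mono}
\text{the translation amount of every interval is a linear form which is negative at }\zeta .
\ee

\subsection{Rauzy induction}

Let $\alpha\,|\,\beta$ be the letters next to the bar. The one with the larger length \emph{wins}, and its length is decreased by that of the loser. If $\alpha$ wins, this occurrence of $\beta$ is moved to the place just before the twin of $\alpha$. If $\beta$ wins, this occurrence of $\alpha$ is moved to the place just after the twin of $\beta$. This defines $\cI(\la,\pi)=(\la',\pi')$ and an arrow $\pi\to\pi'$. From the equation of $V_\pi$ one sees that
\be\label{rule}
\begin{array}{c}\text{a letter next to the bar can win, unless it is a duplicate}\\ \text{and its opponent is the only duplicate of the other side.}\end{array}
\ee
Arrows preserve irreducibility. A \emph{Rauzy class} $\cR$ is a connected component of the resulting graph on irreducible generalized permutations. We put $\Lambda=\bigsqcup_{\pi\in\cR}\cC_\pi$ and normalize $\mu$ so that each lattice $V_\pi\cap\Z^n$ has covolume one. The induction with unlabelled intervals, used in \cite{mn}, is discussed in Section 10.

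To a path $\ga$ from $\pi$ to $\pi'$, with $|\ga|$ arrows, corresponds a nonnegative matrix $B_\ga\in SL(n,\Z)$. The points which follow $\ga$ form the cone $B_\ga\cC_{\pi'}\subset\cC_\pi$. On this cone $\cI^{|\ga|}=B_\ga^{-1}$, and this branch preserves $\mu$. We write $\|B\|$ for the largest column sum of $B$.

The map $T_{\la'}$ is the first return map of $T_\la$ to $(-|\la'|,|\la'|)$, and $T_\la$ sends the removed points into this interval. After a path $\ga$, the points of an interval labelled $\alpha$ of the induced map share their itinerary under $T_\la$ until they return. The return time is the sum of the column $\alpha$ of $B_\ga$.

For a positive row vector $q$, let $\mathbb P_q$ be normalized Lebesgue measure on $\{\la\in\cC_\pi:q\la<1\}$. We need the following known facts.

\begin{thm}\label{known}
Let $\cR$ be a Rauzy class.
\begin{enumerate}
\item {\rm(\cite{rauzy}, \cite[Proposition 6.1]{bl}, \cite[Section 3]{ar})} Its graph is strongly connected, every letter wins along some arrow, and some path has a positive matrix.
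\item {\rm(\cite[Corollary 1.7]{kerckhoff}, \cite[Appendix A]{agy}, \cite[Theorem 4.2]{ar})} There is $K>1$ such that, for all $\pi\in\cR$ and all $q$, with $\mathbb P_q$-probability at least $1/K$ the path of $\la$ has an initial part $\ga$ with $\max(qB_\ga)<K\min(qB_\ga)$ and $\max(qB_\ga)<K\max q$.
\end{enumerate}
\end{thm}

\subsection{Runs}

A \emph{run} of a path is a maximal sequence of consecutive arrows with the same winner. A winning duplicate moves the loser to its own side, so its runs have fewer than $2n$ arrows.

The \emph{span} of a crossing letter $\alpha$ is the number $\ell$ of places between its occurrences. If $\alpha$ is next to the bar, each of its victories rotates the letters in these places, and $\ell$ victories form a closed path. Let $S$ be the sum of the lengths of these $\ell$ letters. Consider a run of $N\ge2n$ arrows with winner $\alpha$. Then $S$ is constant along the run, and
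\be\label{run}
\la_\alpha>\lfloor N/\ell\rfloor S\ge\frac{NS}{2\ell}\ \text{ at its start},\qquad \la_\alpha<S\ \text{ at its end, if another run follows}.
\ee

\section{Rauzy classes}

Exactness requires the graph of $\cR$ to be aperiodic. For interval exchanges a loop is found in \cite{mn} from a standard permutation. For generalized permutations we use an extremal argument instead.

\begin{lemma}\label{aper}
In every Rauzy class, the lengths of the closed paths have greatest common divisor one.
\end{lemma}

\begin{proof}
Suppose that they are all divisible by $p\ge2$. Then there is no loop, and $p$ divides the span of every crossing letter next to the bar. In particular no span equals one.

Crossing letters exist, since a duplicate beaten by a duplicate becomes crossing. Let $\ell\ge2$ be the smallest span in the whole class. Call a vertex \emph{minimal} when it is written as $X\,y\,P\,|\,Q\,y\,Z$, where $y$ is a letter, capitals denote words, and $|P|+|Q|=\ell$.

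\medskip\noindent\emph{Step 1. Suppose that $P$ and $Q$ are nonempty. Then one of the letters next to the bar has its twin in $PQ$, is the only duplicate of its side, and can win. The other is a duplicate whose twin is outside $PQ$.}

One of the two letters, say $b$, can beat the other, $c$. If the twin of $b$ were outside $PQ$, this move would decrease the span of $y$. So it is inside, and $b$ is a duplicate by minimality. If the twin of $c$ were inside, $c$ would also be a duplicate, and the move would make it a crossing letter of span less than $\ell$. So the twin of $c$ is outside. By the first argument $c$ cannot win, and (\ref{rule}) gives the claim.

Letting $b$ win repeatedly, we reach a minimal vertex with $P$ or $Q$ empty. The rules are symmetric under reversal of the word, so we may assume that there is a minimal vertex
\be\label{pure}
X\,y\,|\,Q\,y\,Z .
\ee
Victories of $y$ rotate $Q$ at will.

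\medskip\noindent\emph{Step 2. In any minimal vertex (\ref{pure}), $Q$ contains at most one crossing letter.}

Suppose that there are two, $x$ and $\tilde x$, and that the twin of $\tilde x$ is the nearer to the bar. Rotate $x$ to the bar and let it win until the twin of $\tilde x$ is next to the bar. The span of $\tilde x$ is then less than $\ell$.

\medskip\noindent\emph{Step 3. Some minimal vertex (\ref{pure}) has only one right duplicate, and this letter occurs in $Q$.}

By Theorem \ref{known}(1), some arrow which does not belong to the cycle of victories of $y$ ends on this cycle. An arrow is determined by its end and the side of its winner. So, after rotating $Q$, this arrow goes from a vertex $\pi^-$ to $\pi=X\,y\,|\,Q\,y\,Z$, its winner is the first letter $z$ of $Q$, and its loser is the letter $v$ which follows the twin of $z$ in $\pi$. We may assume that $z$ is not the only right duplicate of $\pi$, since otherwise we are done. There are four cases.

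(a) $v$ is the left occurrence of $y$. Then $z$ has span one, which is impossible.

(b) $v$ is the right occurrence of $y$. Then $Q=zQ_1z$, and $Q_1$ is nonempty because there is no loop. In $\pi^-=X\,y\,y\,|\,z\,Q_1\,z\,Z$ the letter $y$ can win. This gives $X\,z\,y\,y\,|\,Q_1\,z\,Z$, where $z$ has span $\ell$. By Step 1, $y$ is the only left duplicate. But $\pi$ has a left duplicate, which lies in $X$. This is a contradiction.

(c) $v$ lies in $Q$. Step 1 applies to $\pi^-$ and shows that there $z$ is the only right duplicate and $v$ is a left duplicate. Then $z$ is the only right duplicate of $\pi$, contrary to our assumption.

(d) $v$ lies in $X$ or $Z$. Then $\pi^-=X'\,y\,v\,|\,Q\,y\,Z'$, and by minimality the twin of $v$ is not in $Q$. The letter $v$ can win in $\pi^-$, for otherwise $z$ would be the only right duplicate of $\pi$, as in (c). Writing $Q=zQ'$, we obtain a minimal vertex $X''\,y\,v\,|\,Q'\,y\,Z''$. By Step 1, $v$ is a left duplicate, and the first letter of $Q'$ is the only right duplicate and has its twin in $Q'$. One victory of that letter gives the required vertex.

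\medskip\noindent\emph{Step 4. Conclusion.}

Take the vertex given by Step 3 and let $z$ be its right duplicate. The word $Q=zz$ would give a loop. So, by Step 2, $Q$ is a rotation of $zxz$ or of $zx$, with $x$ crossing. We may assume that the vertex is
$$X_1\,x\,X_2\,y\,|\,z\,x\,z\,y\,Z\qquad\text{or}\qquad X_1\,x\,X_2\,y\,|\,z\,x\,y\,Z_1\,z\,Z_2 .$$
Rotating $x$ to the bar shows that $p$ divides $|X_2|+1$. So $X_2$ has a last letter $b$. From the displayed vertex let $z$ win, which makes $y$ a second right duplicate, and then let $b$ win. If the twin of $b$ is not in $X_2$, then $x$ is now next to the bar with span $|X_2|$, which is not divisible by $p$. Hence $X_2=P_1bP_2b$, and we have reached
$$X_1\,x\,P_1\,z\,b\,P_2\,b\,|\,x\,z\,y\,y\,Z\qquad\text{or}\qquad X_1\,x\,P_1\,z\,b\,P_2\,b\,|\,x\,y\,Z_1\,z\,y\,Z_2 .$$
In the first case let $x$ win until $z$ is next to the bar. Then $z$ has span one. In the second case let $b$ beat $x$, let $y$ beat the letters of $bP_2b$, and let $x$ beat the letters of $yZ_1$. These moves are allowed by (\ref{rule}), and they lead in turn to
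\begin{gather*}
X_1\,x\,P_1\,z\,x\,b\,P_2\,b\,|\,y\,Z_1\,z\,y\,Z_2,\qquad X_1\,x\,P_1\,z\,x\,|\,y\,Z_1\,z\,y\,b\,P_2\,b\,Z_2,\\
X_1\,y\,Z_1\,x\,P_1\,z\,x\,|\,z\,y\,b\,P_2\,b\,Z_2 .
\end{gather*}
Again $z$ has span one. This contradiction proves the lemma.
\end{proof}

Consequently any two vertices are joined by paths of every sufficiently large length.

\section{Cone partitions}

Fix a vertex $\pi_*$ and a closed path $\ga_*$ at $\pi_*$ with positive matrix $B_*$. Taking a power, we assume that its length $D$ is a multiple of $(2n)!$. We cut paths into consecutive \emph{blocks} of $D$ arrows. An \emph{excursion} is a path made of blocks, starting at any vertex, in which the last block and no other equals $\ga_*$. Let $\Gamma^M$ be the set of concatenations of $M$ excursions.

Put $\Delta_\pi=\{x\in\cC_\pi:|x|=1\}$ and $\Delta=\bigsqcup\Delta_\pi$. We abbreviate the index $\pi_*$ to $*$. In the coordinates $\la=e^{-t}x$ we have $d\mu=e^{-dt}\,dm(x)\,dt$, where $m$ is a multiple of Lebesgue measure on each $\Delta_\pi$. For $\ga\in\Gamma^M$ and $x\in\Delta_*$ set
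$$h_\ga(x)=\frac{B_\ga x}{|B_\ga x|},\qquad r_\ga(x)=\log|B_\ga x|,\qquad p_\ga=m(h_\ga\Delta_*).$$
The Jacobian of $h_\ga$ is $e^{-dr_\ga}$.

\begin{lemma}\label{dist}
There are $\kappa<1$ and $\delta>0$ with the following properties.
\begin{enumerate}
\item For $M\ge1$ and $\ga\in\Gamma^M$ we have $\Lip h_\ga\le C\kappa^M$, $\Lip r_\ga\le C$, $|r_\ga-\log\|B_\ga\||\le C$ and $cp_\ga\le e^{-dr_\ga}\le Cp_\ga$.
\item Almost every $x\in\Delta$ begins with an excursion $\ga(x)$, and $m\{\|B_{\ga(x)}\|\ge Q\}\le CQ^{-\delta}$ for $Q\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $B_\ga$ ends with the factor $B_*$, so its column sums are comparable. This gives the last three assertions of (1). The map $x\mapsto B_*x$ is Lipschitz from the Euclidean metric to the Hilbert metric of the positive cone. The matrices of arrows do not expand the latter metric, and $B_*$ contracts it. This gives the first assertion.

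Part (2) is a standard consequence of Theorem \ref{known}(2). Conditionally on an initial path $\sigma$, the continuation is distributed according to $\mathbb P_q$, where $q$ is the vector of column sums of $B_\sigma$. Wait until $\max q<K\min q$ or $\max q$ has been multiplied by $K$. One arrow at most doubles $\max q$, and the first event occurs with probability at least $1/K$. In that event $\mathbb P_q$ projects to a measure comparable to $m$. By Lemma \ref{aper}, some continuation of bounded length ends with a block equal to $\ga_*$, and it is followed with probability at least $c$. So such a trial multiplies $\max q$ by at most $C$, and produces a block $\ga_*$ with conditional probability at least $c$. Repeating the trials gives (2).
\end{proof}

Thus the cones $B_\ga\cC_*$, $\ga\in\Gamma^M$, partition $\Lambda$ up to a null set. Conditionally on the first $M\ge1$ excursions, the normalized point which is reached has a law comparable to $m$ on $\Delta_*$, with uniform constants. We refer to this as \emph{bounded distortion}.

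\section{The length of an excursion}

Let $\tau(x)$ be the length of $\ga(x)$, and $\rho(x)\le\tau(x)$ the length of its longest run. This section is devoted to the following estimate.

\begin{thm}\label{tail}
For all $N\ge1$,
$$m\{x\in\Delta_*:\rho(x)\ge N\}\ge c/N\qquad\text{and}\qquad m\{x\in\Delta:\tau(x)\ge N\}\le C/N .$$
\end{thm}

Long runs correspond to twisting in flat cylinders, so the order $1/N$ is the one suggested by the Siegel--Veech formula; compare \cite{gadre2}. We give a direct proof. First we show that a long excursion is due to a long run.

\begin{lemma}\label{cluster}
There is $K_1$ such that $m\{\tau\ge N,\ \rho<N/K_1\}\le CN^{-2}$.
\end{lemma}

\begin{proof}
We may take $N$ large. By Lemma \ref{dist} and bounded distortion, outside a set of measure $CN^{-2}$ we have $\|B_{\ga(x)}\|\le N^{2/\delta}$, and the normalized point reached after the excursion has all its coordinates at least $N^{-2}$. Then the product $\Pi=\prod_\alpha\la_\alpha$ is divided by at most $N^C$ during the excursion.

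Any $n+1$ consecutive runs divide $\Pi$ by at least $4/3$. Otherwise each coordinate would stay above $3/4$ of its value $\la_\alpha$ at the start of these runs. The winner $\alpha_{j+1}$ of a run begins by beating the previous winner $\alpha_j$. We would get $\frac14\la_{\alpha_{j+1}}>\frac34\la_{\alpha_j}$ for each $j$, and hence $n+1$ distinct letters. So there are at most $C\log N$ runs.

The last run is shorter than $D$. By (\ref{run}), any other run of length at least $\sqrt N$ divides $\Pi$ by at least $\sqrt N/(4n)$, so the number of such runs is bounded. Therefore $\tau\le C\sqrt N\log N+C\rho$, and the lemma follows.
\end{proof}

A word is \emph{primitive} if it is not a power of a shorter word. For $A\subset\cC_*$, let $A^\varepsilon$ be its $\varepsilon$-neighbourhood in $\cC_*$.

\begin{lemma}\label{powers}
Let $Y\subset\cC_*$ be compact. There is $C$ such that, for every measurable $A\subset Y$, $Q\ge1$ and $N\ge50$, the set of $\la\in A$ for which $T_\la$ has an itinerary $u^N$, with $u$ primitive and $Q\le|u|<2Q$, has measure at most $C\mu(A^{1/Q})/N$.
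\end{lemma}

\begin{proof}
Let $\mathcal U$ contain one word from each class of primitive words, up to rotation, with length in $[Q,2Q)$. Let $E_j(u)$ be the set of $\la\in\cC_*$ for which $u^j$ is an itinerary. The set to be estimated is covered by the sets $A\cap E_{N-1}(u)$, $u\in\mathcal U$. We claim that
\be\label{thick}
\mu(A\cap E_{N-1}(u))\le\frac CN\,\mu(A^{1/Q}\cap E_5(u)).
\ee
By Fubini's theorem it suffices to prove this on each line $\{\la+s\zeta\}$. By (\ref{mono}), the total translation along $u$ has the form $S(s)=H(s-s_u)$, with $cQ\le|H|\le CQ$.

Let $s_0$ be a parameter in $A\cap E_{N-1}(u)$. The points with itinerary $u$ form an interval $J$, whose length $w$ satisfies $(N-2)|S(s_0)|\le w\le C$. Let $|s-s_0|\le\eta w/Q$, where $\eta$ is a small constant depending on $Y$. Then the parameter $s$ lies in $A^{1/Q}$. When we pass from $s_0$ to $s$, the endpoints of the $2n$ intervals and the partial translations along $u$ change by at most $C\eta w$. So the middle half of $J$ keeps the itinerary $u$, and $|S(s)|<w/20$. The midpoint of $J$ therefore has itinerary $u^5$. Thus the line meets $A^{1/Q}\cap E_5(u)$ in a set of length at least $\eta w/Q\ge cN|s_0-s_u|$. Taking the supremum over $s_0$ gives (\ref{thick}).

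It remains to see that a given $\la$ lies in boundedly many of the sets $E_5(u)$. Put $Q_1=\lceil Q\rceil$. If $u^5$ is an itinerary, it provides $|u|$ different itineraries of length $4Q_1$ and period $|u|$. By the theorem of Fine and Wilf \cite{fw}, a word of length at least $i+j$ with periods $i$ and $j$ has period $\gcd(i,j)$. So different words of $\mathcal U$ provide different itineraries. Since $T_\la$ has at most $8nQ_1$ itineraries of length $4Q_1$, there are at most $8n$ such words. Summing (\ref{thick}) over $\mathcal U$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
\emph{Upper bound.} Fix $\pi$ and a path $\sigma$ from $\pi_*$ to $\pi$ with positive matrix. The closure $Y$ of $B_\sigma\{\la\in\cC_\pi:1\le|\la|\le2\}$ is a compact convex subset of $\cC_*$. Let $A_Q$ be the set of $B_\sigma\la\in Y$ with $\|B_\sigma B_{\ga(\la)}\|\ge Q$. By Lemma \ref{dist}, $\mu(A_Q)\le CQ^{-\delta}$.

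Put $Q'=Q^{1/(2n^2)}$. Counting integer matrices shows that $Y\setminus A_{Q'}$ is, up to a null set, a union of at most $C\sqrt Q$ convex sets disjoint from $A_Q$. Almost every point within $1/Q$ of $A_Q$ lies in $A_{Q'}$, or within $1/Q$ of the boundary of $Y$ or of one of these sets. Hence
$$\mu\big((A_Q)^{1/Q}\big)\le CQ'^{-\delta}+CQ^{-1/2}.$$

Suppose that $\ga(\la)$ has a run of at least $N$ arrows, with $N$ large. At the start of the run, the induced map translates an interval of the winner by $-S$. By (\ref{run}), some point stays in this interval for $\lfloor N/2n\rfloor$ consecutive returns. So $T_{B_\sigma\la}$ has an itinerary $u^{\lfloor N/2n\rfloor}$ with $|u|\le\|B_\sigma B_{\ga(\la)}\|$, and we may take $u$ primitive. If $Q$ is the power of two with $Q\le|u|<2Q$, then $B_\sigma\la\in A_Q$. Lemma \ref{powers}, summed over these $Q$, gives $m\{\rho\ge N\}\le C/N$. The bound for $\tau$ follows from Lemma \ref{cluster}.

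\medskip\noindent\emph{Lower bound.} Take an integer point $\la^0\in\cC_*$. The map $T=T_{\la^0}$ permutes the unit intervals with integer endpoints. Let $u$ be the itinerary of $(0,1)$ over its least period. This orbit avoids $(-1,0)$. Indeed $T(-Ty)=-y$ for all $y$, so $T^i(\frac12)=-\frac12$ would give $T^j(\frac12)=-T^{i-j}(\frac12)$ for all $j$. Some half-integer $y$ would then satisfy $y=-y$ or $Ty=-y$. The latter is also impossible, as $-Ty$ lies in the twin of the interval of $y$.

The total translation $S=S(\la)$ along $u$ vanishes at $\la^0$, and it is a nonzero linear form by (\ref{mono}). For $\la$ near $\la^0$ we have $|S|<1/8$, the interval $J=(\frac14,\frac34)$ has itinerary $u$, and its images at times $0<i<|u|$ lie outside $(-1,1)$.

Put $b_j=|\cI^j\la|$. The interval $J\cap(b_{j+1},b_j)$ has length at most $|S|$. Otherwise it would contain two points $y$ and $y+S$, and the orbit of $y$ would return to $(-b_j,b_j)$ without entering $(-b_{j+1},b_{j+1})$. This is impossible for a removed point. Hence $b_j\ge\frac12$ for $j\le1/(4|S|)$. For such $j$ the points near $\frac38$ return to $(-b_j,b_j)$ within $|u|$ steps, so the matrix of the first $j$ arrows has a column sum at most $|u|$.

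Each excursion at least doubles the smallest column sum. Fix $M$ with $2^M>|u|$. The first $M$ excursions then have total length greater than $1/(4|S|)$. The points near $\la^0$ with $|S|\le1/(4MN)$ have measure at least $c/N$, and for them one of these excursions has length at least $N$. By bounded distortion, $m\{x\in\Delta_*:\tau\ge N\}\ge c/N$. Lemma \ref{cluster} gives the same bound for $\rho$.
\end{proof}

\section{Intersection property}

From now on we identify a function $f$ on $\Lambda$ with the density $g(x,t)=e^{-dt}f(e^{-t}x)$ of $f\mu$ with respect to $dm\,dt$, and we let $L$ act on $g$. For $g$ defined on $\Delta_*\times\R$, put
$$\|g\|_*=\sum_{l\in\Z}\|g\|_{\Lip(\Delta_*\times[l,l+1])},$$
where $\|\cdot\|_{\Lip}$ is the sum of the supremum norm and the Lipschitz constant.

\begin{lemma}\label{inter}
For $k\ge2$ we have $\displaystyle\|L^{k+D}g-L^kg\|_1\le C\,\frac{\log k}{k}\,\|g\|_*$.
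\end{lemma}

\begin{proof}
Let $N_k(\la)$ be the length of the longest run of the path $\ga$ formed by the first $k$ arrows of $\la\in\cC_*$. Let $G=\{N_k\ge2D\}$. For $\la\in G$ write $\ga=\sigma\sigma'$, where $\sigma'$ begins with the first run of length $N_k$. Let $\alpha$ be its winner and $\ell$ the span of $\alpha$. As $\ell$ divides $D$, a sequence of $D$ victories of $\alpha$ is a closed path $\fc$. Put $\ga^+=\sigma\fc\sigma'$ and $\Psi(\la)=B_{\ga^+}B_\ga^{-1}\la$.

The path $\ga^+$ has a unique longest run, and shortening this run gives back $\ga$. So $\Psi$ is injective. It preserves $\mu$ and satisfies $\cI^{k+D}\circ\Psi=\cI^k$. With $y=B_\sigma^{-1}\la$, the inequality (\ref{run}) gives, coordinate by coordinate,
$$0\le\Psi(\la)-\la=\frac D\ell\,S(y)\,B_\sigma e_\alpha\le\frac{2D}{N_k}\,\la .$$
Thus $\Psi$ moves $(x,t)$ by at most $C/N_k$, and Lemma \ref{insert} yields
\be\label{invN}
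\|L^{k+D}g-L^kg\|_1\le C\|g\|_*\,\mathbb E(1/N_k).
\ee
Here and below, probabilities refer to the normalized measure $m$ on $\Delta_*$.

Let $\tau_1,\tau_2,\dots$ be the lengths of the successive excursions, and put $Y_i=\min(\tau_i,k)$. Given $N$, let $H$ be the index of the first excursion which contains a run of length at least $N$. If $N_k<N$, then $Y=Y_1+\dots+Y_H\ge k$. Condition on the excursions before the $i$th. By Theorem \ref{tail} and bounded distortion, the $i$th excursion contains such a run with probability at least $c/N$, the mean of $Y_i$ is at most $C\log k$, and the mean of $Y_i^2$ is at most $Ck$. Hence $\mathbb EH\le CN$, and the mean of $\sum_{i<j\le H}Y_j$ given the first $i$ excursions is at most $CN\log k$. Expanding the square, we get
$$\mathbb P(N_k<N)\le\frac{\mathbb EY^2}{k^2}\le C\Big(\frac Nk+\frac{N^2(\log k)^2}{k^2}\Big).$$
Summing over the powers of two $N\le k/\log k$, we obtain
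$$\mathbb E(1/N_k)\le\frac{2\log k}{k}+\sum_N\frac2N\,\mathbb P(N_k<N)\le C\,\frac{\log k}k .$$
Together with (\ref{invN}) this proves the lemma.
\end{proof}

For $\ga\in\Gamma^M$ define a function on $\Delta_*\times\R$ by
$$R_\ga g(x,t)=e^{-dr_\ga(x)}\,g\big(h_\ga x,\,t-r_\ga(x)\big).$$
Then $R_\ga g=L^{|\ga|}(1_\ga g)$, where $1_\ga$ is the indicator of the cone of $\ga$. Put $R=\sum_{\ga\in\Gamma^1}R_\ga$, so that $R^M=\sum_{\ga\in\Gamma^M}R_\ga$. By Lemma \ref{dist},
\be\label{reg}
\|R_\ga g\|_*\le Cp_\ga\sum_{l\in\Z}\ \sup_{\Delta\times[l,l+1]}\big(|g|+|\partial_tg|+\kappa^M|\partial_xg|\big).
\ee

\begin{cor}\label{delay}
Suppose that $\|R_\ga g\|_*\le Ap_\ga$ for all $\ga\in\Gamma^M$. Then, for $k\ge4$,
$$\|L^k(g-R^Mg)\|_1\le CAM\,\frac{(\log k)^2}k .$$
\end{cor}

\begin{proof}
If $|\ga|\le k/2$, then $L^k(1_\ga g-R_\ga g)=(L^{k-|\ga|}-L^k)R_\ga g$. Since $D$ divides $|\ga|$, Lemma \ref{inter} bounds its norm by $CAp_\ga|\ga|(\log k)/k$. For the other $\ga$ the norm is at most $2\|R_\ga g\|_1\le CAp_\ga$. Finally, $\sum_{\ga\in\Gamma^M}p_\ga\min(|\ga|,k)\le CM\log k$ by Theorem \ref{tail} and bounded distortion.
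\end{proof}

\section{Proof of Theorem \ref{upper}}

We split $g$ according to its frequencies in the variable $t$. The low frequencies are reduced to a coboundary $w-Rw$, to which Corollary \ref{delay} applies. The high frequencies cancel within each family of paths of equal length.

\subsection{Twisted operators}

For real $\xi,\theta$ and a Lipschitz function $v$ on $\Delta$, define a function on $\Delta_*$ by
$$R_{\xi,\theta}v=\sum_{\ga\in\Gamma^1}e^{i\theta|\ga|-(d+i\xi)r_\ga}\;v\circ h_\ga .$$
If $\hat g(\xi)=\int g(\cdot,t)e^{-i\xi t}dt$, then $\widehat{Rg}(\xi)=R_{\xi,0}\,\hat g(\xi)$.

By Lemma \ref{dist}, on $\Lip(\Delta_*)$ the operator $R_{0,0}$ is the transfer operator of an expanding map with full branches and bounded distortion. We use the classical description of such operators (see \cite{ad,agy}). There is a Lipschitz probability density $\omega$, bounded away from zero, such that $R_{0,0}^M$ converges exponentially fast in norm to the projection $\Pi_0v=\omega\int v\,dm$. Put $\nu=\omega m$. Define $r$ by $r\circ h_\ga=r_\ga$ for $\ga\in\Gamma^1$, and let $\bar r=\int r\,d\nu>0$.

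By Lemma \ref{dist}(2), $R_{\xi,0}$ is analytic in $\xi$ near $0$. Its leading eigenvalue is $1-i\bar r\xi+O(\xi^2)$. We may therefore fix $\xi_0>0$ such that
\be\label{pole}
(1-R_{\xi,0})^{-1}-(i\bar r\xi)^{-1}\Pi_0\quad\text{extends smoothly to }[-2\xi_0,2\xi_0].
\ee

The next lemma is a weak form of Dolgopyat's estimate \cite{dolgopyat}; see also \cite{bv,agy}. We include a proof by his method, because we need uniformity in $\theta$.

\begin{lemma}\label{dolg}
For $|\xi|\ge\xi_0$, $\theta\in\R$ and $M\ge1$,
$$\|R_{\xi,\theta}^Mv\|_\infty\le C\exp\Big(-\frac{cM}{\log(2+|\xi|)}\Big)\|v\|_{\Lip}.$$
\end{lemma}

\begin{proof}
Let $q$ be the positive left eigenvector of $B_*$. There is an excursion $\beta$ starting at $\pi_*$ such that $qB_\beta$ is not proportional to $q$ on $V_*$. To see this, take a closed path $\fc$ of $D$ victories of a crossing letter $\alpha$, at a vertex $\pi$. Take paths $\sigma$ from $\pi_*$ to $\pi$ and $\sigma'$ from $\pi$ to $\pi_*$, such that $\sigma'$ ends with $\ga_*$ and $D$ divides $|\sigma\sigma'|$. Both $\sigma\sigma'$ and $\sigma\fc\sigma'$ are concatenations of excursions. If there were no $\beta$, the forms $q'=qB_\sigma$ and $q'B_\fc=q'+(D/\ell)q'_\alpha S$ would be proportional on $V_\pi$. But they take the same nonzero value at $e_\alpha\in V_\pi$ and differ on $\cC_\pi$.

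Put $\ga_1=\ga_*^{M_0}$, $\ga_2=\ga_*^{M_0-1}\beta$ and $\varphi=r_{\ga_2}-r_{\ga_1}$. As $M_0\to\infty$, $\varphi$ tends in $C^1$ to the nonconstant function $\log(qB_\beta x/qB_*x)$. So there are a ball $U$ whose double lies in $\Delta_*$, a unit vector $e$ and $c_1,C_1>0$ such that $c_1\le\partial_e\varphi\le C_1$ on the double of $U$, for all large $M_0$.

On $\Lip(\Delta_*)$ let $Pv=\omega^{-1}R_{\xi,\theta}(\omega v)$, and let $P_0$ be the same operator for $\xi=\theta=0$. Then $|Pv|\le P_0|v|$ and $P_01=1$. By Lemma \ref{dist} there is $A$ such that, for all $M\ge1$,
\be\label{LY}
\Lip(P^Mv)\le\tfrac14A|\xi|\,\|v\|_\infty+C\kappa^M\Lip v .
\ee
Put $\|v\|_\xi=\max\big(\|v\|_\infty,\Lip v/(A|\xi|)\big)$ and suppose that $\|v\|_\xi\le1$.

At each point, $P^{M_0}v$ is a convex combination of complex numbers of modulus at most one. Two of them are $z_j=e^{i\theta|\ga_j|-i\xi r_{\ga_j}}v\circ h_{\ga_j}$, $j=1,2$. Their weights $a_1,a_2$ are bounded below in terms of $M_0$. Put $z=z_2\bar z_1$. Fix $\eta\le1/C_1$ such that $\eta/\xi_0$ is less than the radius of $U$. For $x\in U$ and $x'=x+\eta e/|\xi|$ we have
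$$|z(x')-e^{i\psi}z(x)|\le CA\eta\kappa^{M_0}\quad\text{for some $\psi$ with }c_1\eta\le|\psi|\le1 .$$
Note that $|e^{i\psi}-1|\ge c_1\eta/2$. Fix $M_0$ with $CA\kappa^{M_0}<c_1/4$. Then $z(x)$ and $z(x')$ cannot both be within $c_1\eta/8$ of $1$. So $|1-z|\ge c_1\eta/8$ on a set of measure at least $m(U)/2$. Since
$$|a_1z_1+a_2z_2|^2\le(a_1+a_2)^2-a_1a_2|1-z|^2,$$
we get $\int|P^{M_0}v|\,d\nu\le1-2c_2$, where $c_2\in(0,\frac12)$ does not depend on $\xi$, $\theta$ or $v$.

The Lipschitz norm of $|P^{M_0}v|$ is at most $C|\xi|$. Let $M_1=\lceil C\log(2+|\xi|)\rceil$ with $C$ large. The exponential convergence of the powers of $P_0$ gives $\|P^{M_0+M_1}v\|_\infty\le1-c_2$. With (\ref{LY}) we obtain $\|P^{M_0+M_1}v\|_\xi\le1-c_2$. The lemma follows by iteration, because $\|\omega^{-1}R_{\xi,\theta}v\|_\xi\le C\|v\|_{\Lip}$ for any Lipschitz $v$ on $\Delta$.
\end{proof}

\subsection{Low frequencies}

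Let $g$ be admissible, of zero mean and of H\"older exponent $a\le1$. We may assume $k\ge4$. Extending and mollifying $g$, we write $g=\sum_{j\ge1}g_j$, where the $g_j$ vanish outside a fixed bounded range of $t$ and
$$\|g_j\|_\infty\le C2^{-aj},\qquad\|g_j\|_{C^3}\le C2^{3j}.$$
Let $\chi$ be a Schwartz function on $\R$ whose Fourier transform equals $1$ on $[-\xi_0,\xi_0]$ and has support in $(-2\xi_0,2\xi_0)$. Put $g_j'=\chi*g_j$, the convolution being in $t$, and $g_j''=g_j-g_j'$.

Take $M_j=jM'$, where the integer $M'$ satisfies $\kappa^{M'}\le2^{-4}$. By (\ref{reg}), $\|R_\ga g_j'\|_*\le C2^{-aj}p_\ga$ for $\ga\in\Gamma^{M_j}$. Put $F=\sum_jR^{M_j}g_j'$. This function has zero mean, and Corollary \ref{delay} gives
\be\label{low1}
\Big\|L^k\Big(\sum_jg_j'-F\Big)\Big\|_1\le C\,\frac{(\log k)^2}k\sum_jj2^{-aj}.
\ee

We have $\hat F(\xi)=\sum_j\hat\chi(\xi)R_{\xi,0}^{M_j}\hat g_j(\xi)$. By Lemma \ref{dist} and the choice of $M_j$, the $j$th term and its first three derivatives in $\xi$ have Lipschitz norms at most
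$$C2^{-aj}\sum_{\ga\in\Gamma^{M_j}}p_\ga(1+\log\|B_\ga\|)^3\le Cj^32^{-aj}.$$
So $\hat F$ is a $C^3$ function with values in $\Lip(\Delta_*)$, and $\Pi_0\hat F(0)=0$. By (\ref{pole}), $\hat w(\xi)=(1-R_{\xi,0})^{-1}\hat F(\xi)$ extends to a $C^2$ function with compact support. Let $w$ be its inverse Fourier transform. Then $w(\cdot,t)$ and $\partial_tw(\cdot,t)$ have Lipschitz norms $O((1+|t|)^{-2})$, and $F=w-Rw$. By (\ref{reg}) and Corollary \ref{delay} with $M=1$,
\be\label{low2}
\|L^kF\|_1\le C\,\frac{(\log k)^2}k .
\ee

\subsection{High frequencies}

Fix $j$. Put $G_{0,0}=g_j''$, $G_{0,l}=0$ for $l>0$, and for $M\ge1$
$$G_{M,l}=\sum_{\ga\in\Gamma^M,\ |\ga|=l}R_\ga g_j''.$$
Let $A_M=\sum_l\sup_x\int|G_{M,l}(x,t)|\,dt$. Sort the orbits by the number $M$ and the total length $l$ of the excursions completed at time $s$. This gives
$$L^sg_j''=\sum_{M\ge0}\sum_{l\le s}L^{s-l}\big(1_{\{\tau>s-l\}}G_{M,l}\big).$$
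Since $\|L^sg_j''\|_1$ is nonincreasing in $s$, Theorem \ref{tail} yields
\be\label{avg}
k\|L^kg_j''\|_1\le\sum_{s<k}\|L^sg_j''\|_1\le\int\min(\tau,k)\,dm\ \sum_MA_M\le C\log k\sum_MA_M .
\ee

We bound $A_M$ in two ways. First, $|g_j''(x,t)|\le C2^{-aj}(1+|t|)^{-2}$, so $A_M\le C2^{-aj}$.

Second, the Fourier transform of $g_j''$ vanishes for $|\xi|\le\xi_0$, and its Lipschitz norm is at most $C2^{3j}(1+|\xi|)^{-2}$. Moreover $\sum_le^{il\theta}\hat G_{M,l}(\xi)=R_{\xi,\theta}^M\hat g_j''(\xi)$. Fourier inversion in $(\xi,\theta)$ and Lemma \ref{dolg} give, for $M\ge1$,
$$\|G_{M,l}\|_\infty\le C2^{3j}\int\exp\Big(-\frac{cM}{\log(2+|\xi|)}\Big)\frac{d\xi}{(1+|\xi|)^2}\le C2^{3j}e^{-3c_3\sqrt M}$$
for some $c_3>0$, as one sees by splitting the integral at $|\xi|=e^{\sqrt M}$. Put $W=e^{c_3\sqrt M}$. The range $l\le W$, $|t|\le W$ contributes at most $C2^{3j}/W$ to $A_M$. The range $l>W$ contributes at most $C\sum_{|\ga|>W}p_\ga\le CM^2/W$, by Theorem \ref{tail}. The range $|t|>W$ contributes at most $C\sum_\ga p_\ga(1+\log\|B_\ga\|)/W\le CM/W$. Hence $A_M\le C2^{3j}e^{-c\sqrt M}$.

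We use the first bound for $M\le C'j^2$, with $C'$ large, and the second for larger $M$. This gives $\sum_MA_M\le Cj^22^{-aj}$. By (\ref{avg}),
$$\Big\|L^k\sum_jg_j''\Big\|_1\le C\,\frac{\log k}k .$$
Together with (\ref{low1}) and (\ref{low2}), this proves Theorem \ref{upper}. \hfill$\square$

\section{Proof of Theorem \ref{lower}}

By monotonicity it suffices to treat large $k$. Let $\la$ have law $u\mu$, and put $t_k=-\log|\cI^k\la|$, which increases with $k$. We show that $t_k$ is concentrated in an interval of length $Ck/(\log k)^2$.

Give the index $0$ to the first excursion. For $i\ge1$, let $\tau_i$ be the length of the $i$th excursion and $r_i$ the increase of $t$ along it. The normalized point reached after the excursion $0$ has law at most $C\nu$. It is therefore enough to bound probabilities of events concerning $(\tau_i,r_i)_{i\ge1}$ under $\nu$, where this sequence is stationary.

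Let $Q\ge2$, $Y=\min(\tau,Q)$ and $E=\int Yd\nu$. By Theorem \ref{tail}, $c\log Q\le E\le C\log Q$ and $\int Y^2d\nu\le CQ$. By Lemma \ref{dist}, $R_{0,0}(Y\omega)$ has Lipschitz norm at most $CE$, the function $R_{0,0}(r\omega)$ is Lipschitz, and $r$ is square integrable. The exponential convergence of $R_{0,0}^M$ then bounds the covariances, and gives
\be\label{var}
\operatorname{Var}_\nu\sum_{i=1}^M\min(\tau_i,Q)\le CMQ,\qquad\operatorname{Var}_\nu\sum_{i=1}^Mr_i\le CM .
\ee

Let $A$ be a large constant and let $k$ be large in terms of $A$. Put
$$Q=\frac{Ak}{\log k},\qquad M_\pm=\Big\lfloor\frac kE\pm\frac{A^2k}{(\log k)^2}\Big\rfloor .$$
Then $M_\pm$ are comparable to $k/\log k$, and $\pm(M_\pm E-k)\ge cA^2k/\log k$, with constants independent of $A$. The probability that $\tau_i>Q$ for some $1\le i\le M_+$ is at most $C/A$. The length of the excursion $0$ and the value of $t$ at its end are finite random variables which do not depend on $k$.

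By (\ref{var}) and Chebyshev's inequality, outside an event of probability $C/A+o(1)$, the time $k$ lies between the ends of the excursions $M_-$ and $M_+$, and
$$\bar rM_--k^{2/3}\le t_k\le\bar rM_++k^{2/3}.$$
Fix $A$ so that this has probability at least $1/2$ for large $k$. The interval above has length at most $Ck/(\log k)^2$. So there is $s$ such that
$$\mathbb P(s<t_k\le s+\log2)\ge c\,\frac{(\log k)^2}k .$$
The vector $2\la$ has density $2^{-d}u(\la/2)$, and $\cI^k(2\la)=2\,\cI^k\la$. The last probability therefore equals $-\int_{\{t\le s\}}L^kf\,d\mu$, which is at most $\|L^kf\|_1$. Theorem \ref{lower} is proved. \hfill$\square$

\section{Remarks}

In \cite{mn} the intervals are renamed after each step. That map is a finite quotient of ours, by a projection which preserves $|\la|$. An admissible function on the quotient lifts to one labelled copy of each cone, and the projection does not increase total variation. So Theorem \ref{upper} and Corollary \ref{exact} hold for the quotient. So does Theorem \ref{lower}, whose proof only involves the law of $|\cI^k\la|$.

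Fix a H\"older exponent and a range $R^{-1}\le|\la|\le R$ with $R\ge2$. The proof shows that the constant in Theorem \ref{upper} is at most a multiple of the H\"older norm of $f$. Hence $\limsup_k k(\log k)^{-2}\|L^kf\|_1$ is a continuous seminorm on the corresponding space of functions of zero mean. It is nonzero by Theorem \ref{lower}. The functions with a faster rate thus form a proper closed subspace. We have not proved that this upper limit is a limit. That would seem to require an asymptotic formula in place of the two bounds of Theorem \ref{tail}.

The exactness of the Jacobi--Perron algorithm, also conjectured in \cite{mn}, is not treated here.

\end{document}
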